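\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ti}{\tilde}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Uniqueness Results for Schr\"odinger Operators]{Optimal Uniqueness Results for the Spectral Measure of Singular Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

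\begin{abstract}
We show that two singular one-dimensional Schr\"odinger operators with the same spectral measure are translates of each other if the
underlying entire solutions are bounded by $\exp(\E^{o(|z|)})$ and the logarithm of their quotient is $o(|z|)$ along the imaginary axis.
No assumption on the spectrum is needed. Neither $o(|z|)$ can be replaced by $\OO(|z|)$, and we find the exact growth threshold for
every finite family of nonreal rays. The main tool is a Phragm\'en--Lindel\"of principle for the logarithm of the quotient.
As an application we treat perturbations of the harmonic oscillator of almost quadratic growth.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

We ask when a one-dimensional Schr\"odinger operator
\be\label{eqH}
H = -\frac{d^2}{dx^2} + q(x), \qquad x\in (a,b),
\ee
with real $q\in L^1_{\mathrm{loc}}(a,b)$ and two possibly singular endpoints can be recovered from a scalar spectral measure.
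For a regular left endpoint this is settled by the Borg--Marchenko theorem (see \cite{mar}). By work of Kodaira \cite{ko}, Gesztesy and
Zinchenko \cite{gz}, and Kostenko, Sakhnovich, and Teschl \cite{kst}, a scalar spectral measure $\rho$ is available whenever there is a
solution $\phi(z,x)$ which is entire in $z$ and lies in the domain of $H$ near $a$. This covers all operators with purely discrete spectrum,
where $\rho$ encodes the eigenvalues and norming constants. However, multiplying $\phi$ by $\E^{g(z)}$ turns $\rho$ into $\E^{-2g}\rho$.
Equality of two measures $\rho_0$, $\rho_1$ is therefore informative only if something is known about $\phi_1/\phi_0$, and the problem is
to determine how much.

The two closest results are the following. Eckhardt and Teschl \cite[Theorem~5.2]{et} proved that $\rho_0=\rho_1$ implies $H_0=H_1$ if both
spectra are purely discrete with convergence exponent at most $s$, both solutions have growth order at most $s$, and $\phi_1/\phi_0\to1$ along
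nonreal rays which cut the plane into sectors of opening less than $\pi/s$. Eckhardt \cite[Theorem~4.1]{je} used de Branges' ordering theorem to
obtain uniqueness up to translation, for arbitrary spectra, if $\phi_1/\phi_0$ is of bounded type in the upper half-plane.
For versions of the ordering theorem involving functions of exponential type zero we refer to \cite[Appendix~A]{je2} and \cite{abb}, and for
canonical systems with two singular endpoints to \cite{lw}.

Our main result, Theorem~\ref{thm:main}, contains both uniqueness theorems. Compared with \cite{et}, it needs no assumption on the spectra,
it replaces $\phi_1/\phi_0\to1$ by $\log(\phi_1/\phi_0)=o(|z|)$, and with the same rays it allows one more exponential in the growth of the solutions.
In particular, one ray is enough for solutions of any finite order. For the imaginary axis it says that $\rho_0=\rho_1$ together with
\be\label{eqintro}
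|\phi_j(z,x_j)|\le \exp\big(\E^{o(|z|)}\big), \qquad \log\frac{\phi_1(\I y,x_1)}{\phi_0(\I y,x_0)}=o(y),
\ee
forces $H_1$ to be a translate of $H_0$. Both conditions are optimal: the statement becomes false if either $o$ is replaced by $\OO$,
even for purely discrete spectra.

The paper is arranged as follows. Section~\ref{sec:swm} collects what we need from singular Weyl--Titchmarsh theory. In Section~\ref{sec:pl}
we prove a Phragm\'en--Lindel\"of principle which applies to $\log(\phi_1/\phi_0)$ in sectors containing a real half-axis, although this function is not analytic there.
This is the main new ingredient. The uniqueness theorem is derived in Section~\ref{sec:ur} and its optimality is established in Section~\ref{sec:opt}.
Section~\ref{sec:pho} contains an application to perturbed harmonic oscillators.

\section{Singular Weyl--Titchmarsh theory}
\label{sec:swm}

We write $\C_+$ for the open upper half-plane and $z^*$ for the complex conjugate, we use principal branches for all powers, and we set
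\be
\ell(z)=\log(2+|z|)+\log^+\frac{1}{\im z}, \qquad z\in\C_+.
\ee
Recall that a function on $\C_+$ is of bounded type if it is a quotient of two bounded analytic functions.
Every Herglotz--Nevanlinna function $m\not\equiv0$ is of bounded type, and the integral representations of $m$ and $-1/m$ show that
\be\label{eqherg}
\big|\log|m(z)|\big|\le C\ell(z), \qquad z\in\C_+.
\ee
All rays will start at the origin and lie in $\C_+$. We call a finite nonempty family of rays \emph{$s$-dense} if these rays and their complex
conjugates cut the plane into sectors of opening at most $\pi/s$. The positive imaginary axis alone is $1$-dense, and every single ray is
$s$-dense for some $s>\frac12$.

Let $H$ be a self-adjoint realization of \eqref{eqH} in $L^2(a,b)$ with separated boundary conditions. Throughout we make the following assumption.

\begin{hypothesis}\label{hyp:gen}
There is a real entire solution $\phi(z,x)$ of $-\phi''+q\phi=z\phi$ which, for each $z\in\C$, is nontrivial and lies in the domain of $H$ near $a$.
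\end{hypothesis}

The facts below are from \cite[Sections~2--4]{kst} and \cite[Lemmas~2.4 and 4.1]{et}. Hypothesis~\ref{hyp:gen} holds if and only if
the restriction of $H$ to $(a,c)$ with a Dirichlet condition at some $c\in(a,b)$ has purely discrete spectrum. This spectrum is the zero set of $\phi(\,\cdot\,,c)$.
There is a real entire solution $\theta(z,x)$ with $\theta\phi'-\theta'\phi=1$, and the singular Weyl function $M(z)$ is defined by requiring that
\be
\psi(z,x)=\theta(z,x)+M(z)\phi(z,x), \qquad z\in\C\backslash\R,
\ee
lies in the domain of $H$ near $b$. The spectral measure $\rho$ is obtained from $M$ by Stieltjes inversion and its support is $\sig(H)$. At an eigenvalue we have
$\rho(\{\lam\})=\|\phi(\lam,\cdot\,)\|^{-2}$. Every other choice of $\phi$ has the form $\pm\E^{g}\phi$ with $g$ real entire, and its spectral measure is $\E^{-2g}\rho$.
By \cite[Theorem~4.1]{kst}, for each entire $h$ and each bounded open interval $I$,
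\be\label{eqcont}
h(z)M(z)-\int_I\frac{h(\lam)\,d\rho(\lam)}{\lam-z} \quad\text{continues analytically across } I.
\ee

The diagonal Green function $G(z,x)=\phi(z,x)\psi(z,x)$ is a Herglotz--Nevanlinna function, and along every ray
\be\label{eqasym}
G(z,x)=\frac{1+o(1)}{2\sqrt{-z}}, \qquad \frac{\phi(z,x)}{\phi(z,c)}=\E^{(x-c)\sqrt{-z}}(1+o(1)).
\ee
The function $m_-(z)=-\phi'(z,c)/\phi(z,c)$ is also a Herglotz--Nevanlinna function. Expressing $\phi(z,x)/\phi(z,c)$ through $m_-$ and the
fundamental system at $c$, and then exchanging $x$ and $c$, gives
\be\label{eqshift}
\left|\log\left|\frac{\phi(z,x)}{\phi(z,c)}\right|\right|\le C\big(\sqrt{|z|}+\ell(z)\big), \qquad z\in\C_+.
\ee

\begin{lemma}\label{lem:green}
For each $x\in(a,b)$ we have
\be
\int_\R\frac{\phi(\lam,x)^2}{1+|\lam|}d\rho(\lam)<\infty, \qquad G(z,x)=\int_\R\frac{\phi(\lam,x)^2}{\lam-z}d\rho(\lam).
\ee
\end{lemma}

\begin{proof}
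By \eqref{eqcont}, the measure in the integral representation of $G(\,\cdot\,,x)$ is $\mu=\phi(\,\cdot\,,x)^2\rho$.
Hence $\mu([-y,y])\le 2y\im G(\I y,x)=\OO(\sqrt{y})$, which proves the first claim. The second follows since $G(\I y,x)\to0$.
\end{proof}

Given two operators $H_0$, $H_1$ as above, we mark all associated quantities by a subscript. We call $H_1$ the translate of $H_0$ by $d\in\R$ if
$(a_1,b_1)=(a_0+d,b_0+d)$, $q_1(x+d)=q_0(x)$ almost everywhere, and the boundary conditions correspond.
We will use two further known results.

\begin{theorem}[{\cite[Theorem~4.1]{je}}]\label{thm:je}
If $\rho_0=\rho_1$ and $\phi_1(z,x_1)/\phi_0(z,x_0)$ is of bounded type in $\C_+$ for some $x_j\in(a_j,b_j)$, then $H_1$ is a translate of $H_0$.
\end{theorem}

In \cite{je} this is stated for $\phi_j+\I\phi_j'=\phi_j(1-\I m_{-,j})$ in place of $\phi_j$, which is equivalent.
The second result is de Branges' form of a theorem of Heins \cite{he}.

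\begin{lemma}[{\cite[Lemma~8]{db}}]\label{lem:db}
If $A$ and $B$ are entire functions of exponential type zero with $\min(|A(z)|,|B(z)|)\le C/|\im z|$ on $\C\backslash\R$, then $A\equiv0$ or $B\equiv0$.
\end{lemma}

\section{A Phragm\'en--Lindel\"of principle for logarithms}
\label{sec:pl}

This section is purely function theoretic. In our application, $L$ will be the logarithm of $\phi_1/\phi_0$.

\begin{hypothesis}\label{hyp:L}
The function $L$ is analytic in $\C_+$, and $u\ge0$ is a continuous subharmonic function on $\C$ with $u(z^*)=u(z)$ and
\be\label{eqLu}
\big|\,|\re L(z)|-u(z)\big|\le C\ell(z), \qquad z\in\C_+.
\ee
We set $S(R)=\max_{|z|\le R}u(z)$.
\end{hypothesis}

For real entire $L$ and $u=|\re L|$, the next theorem is the classical Phragm\'en--Lindel\"of principle. In general, \eqref{eqLu} has to take the place of
analyticity on the real axis. We will compare weighted integrals of $|L|^2$ along two curves close to this axis, in the manner of a Carleman estimate.
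Subharmonicity prevents them from decreasing to first order as we move away from the axis, while analyticity forces them to do so unless they are bounded.

\begin{theorem}\label{thm:pl}
Assume Hypothesis~\ref{hyp:L}. If $\log^+S(R)=o(R^s)$ and $L$ grows at most polynomially along an $s$-dense family of rays,
then $S$ grows at most polynomially.
\end{theorem}

\begin{proof}
The gradient estimate for harmonic functions gives $|L'(z)|\le C(S(2|z|)+\ell(z))/\im z$. Integrating along the segment from $\I$ to $z$, we obtain
\be\label{eqLgrow}
\log^+|L(z)|\le\log^+S(2|z|+2)+C\ell(z).
\ee
In the sectors contained in $\C_+$, the classical principle for functions of minimal type (see \cite{lev}) now shows that $L$, and hence $u$, grows at most polynomially.
By symmetry the bound for $u$ also holds in the conjugate sectors. Two sectors remain, and they are exchanged by passing to $L(-z^*)^*$ and $u(-z^*)$.
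So it suffices to treat the sector $|\arg z|\le\vartheta$, where $\arg z=\vartheta$ is one of our rays and $2\vartheta\le\pi/s$.

\emph{Step 1: Opening up the sector.} With $\zeta=x+\I y$, set
\[
f(\zeta)=L(\zeta^{\vartheta/\pi}), \qquad U(\zeta)=u(\zeta^{\vartheta/\pi})^2.
\]
Then $f$ is analytic in $\C_+$, continuous up to $(-\infty,0)$, and grows at most polynomially as $\zeta\to-\infty$. The function $U$ is subharmonic in
$\C\backslash(-\infty,0]$, even in $y$, and satisfies $\log^+U=o(|\zeta|^{1/2})$. For $\eta\in(0,\frac12)$, let $\Omega_\eta$ be the set of $\zeta$ with $y\ge\eta$, or with $y\ge0$ and $x\le-1$.
There we have $\ell(\zeta^{\vartheta/\pi})\le C_\eta\log(2+|\zeta|)$. Thus \eqref{eqLgrow} and \eqref{eqLu} give
\be\label{eqfU}
\log^+|f|=o(|\zeta|^{1/2}), \qquad \big|\sqrt{U}-|\re f|\big|\le C_\eta\log(2+|\zeta|), \qquad \zeta\in\Omega_\eta.
\ee
For $x\le-4$, apply the two-constants theorem to $f$ in the upper half-disk with center $x$ and radius $|x|/2$. On the arc $\log^+|f|=\OO(|x|^{1/2})$, and the
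harmonic measure of the arc at $x+\I y$ is $\OO(1/|x|)$ for $0\le y\le1$. Hence there is an integer $N\ge2$ with
\be\label{eqleft}
|f(x+\I y)|\le C|x|^{N-2}, \qquad x\le-4,~0\le y\le1.
\ee

For $\tau\in(0,1]$ we introduce the weights
\[
\Phi(\zeta)=\E^{-\tau\sqrt\zeta}\big(1+\sqrt\zeta\big)^{-2N}, \qquad \omega(x)=\Phi(x)^2\le x^{-2N}, \quad x\ge1.
\]
From now on $C$, $C_1$, $C_2$ denote constants independent of $\tau$ and $\eta$, whereas $\OO(1)$ denotes quantities with a bound which may depend on $\eta$ but
not on $\tau$. Note that
\be\label{eqPhi}
|(\log\Phi)'(\zeta)|\le Cx^{-1/2}, \qquad |(\log\Phi)''(\zeta)|\le Cx^{-1}, \qquad x\ge1.
\ee
For $k=1,2$ put $f_k(x)=f(x+\I k\eta)$, $U_k(x)=U(x+\I k\eta)$, and
\[
X=\int_1^\infty|f_1|^2\,\frac{\omega}{x}\,dx.
\]
By \eqref{eqfU}, this and all similar integrals below are finite for each $\tau>0$. Our goal is to show that $X=\OO(1)$ if $\eta$ is small.

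\emph{Step 2: Replacing $U$ by $\frac12|f|^2$.} Let $F_k(\zeta)=f(\zeta+\I k\eta)\Phi(\zeta)$. By \eqref{eqfU} and \eqref{eqleft}, the function
$(1+\sqrt\zeta)^4F_k(\zeta)$ is bounded on $\R$ and of order at most $\frac12$ in the closed upper half-plane. Hence it is bounded there,
and Cauchy's theorem gives $\int_\R F_k^2\,dx=0$. Moreover, by \eqref{eqleft},
\be\label{eqFleft}
\int_{-\infty}^1|F_k|^2dx=\OO(1),
\ee
so that $\int_1^\infty f_k^2\,\omega\,dx=\OO(1)$. Next, \eqref{eqfU} yields
\be\label{eqerr}
\big|U_k-(\re f_k)^2\big|\le\frac{\eta^2}{x}|f_k|^2+\OO(1)\,x\log^2(2+x), \qquad x\ge1.
\ee
Since $2(\re f_k)^2=|f_k|^2+\re (f_k^2)$, we conclude that
\be\label{eqstep2}
\left|\int_1^\infty\big(2U_k-|f_k|^2\big)\omega\,dx\right|\le2\eta^2\int_1^\infty|f_k|^2\,\frac{\omega}{x}\,dx+\OO(1).
\ee

\emph{Step 3: Using subharmonicity.} Let $C_0=\max_{|y|\le1}U(1+\I y)$. Define $V=\max(U-C_0,0)$ for $x\ge1$ and $V=0$ for $x<1$.
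Then $V$ is continuous and subharmonic in the strip $|y|<1$, even in $y$, and $\OO(\exp(|x|^{1/2}))$. It is therefore majorized in the strip $|y|<2\eta$ by the
Poisson integral of its boundary values. In particular,
\[
V(x+\I\eta)\le\int_\R p_\eta(x-t)V(t+2\I\eta)\,dt, \qquad p_\eta(t)=\eta^{-1}p(t/\eta),
\]
where $p$ is a fixed even probability density with $p(t)\le C\E^{-\pi|t|/4}$.
Extend $\omega$ to a $C^1$ function on $\R$ such that $\log\omega$ is affine on $(-\infty,1]$. By \eqref{eqPhi} we have $|\omega'|\le C\omega$ and
$|\omega''(x)|\le C\omega(x)/(1+\max(x,0))$. For $t\ge1$ and $h\in\R$ we also have $1+\max(t+h,0)\ge t/(1+|h|)$. Hence Taylor's formula gives
\[
|\omega(t+h)+\omega(t-h)-2\omega(t)|\le Ch^2\E^{C|h|}\,\frac{\omega(t)}{t}.
\]
As $p_\eta$ is even, it follows that $(p_\eta*\omega)(t)\le\omega(t)(1+C\eta^2/t)$ for $t\ge1$, provided $\eta$ is small enough. Consequently,
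\[
\int_1^\infty U_1\,\omega\,dx\le\int_1^\infty U_2\,\omega\Big(1+\frac{C\eta^2}{x}\Big)dx+\OO(1).
\]
Combined with \eqref{eqerr} and \eqref{eqstep2}, this becomes
\be\label{eqstep3}
\int_1^\infty|f_1|^2\omega\,dx\le\int_1^\infty|f_2|^2\omega\Big(1+\frac{C_1\eta^2}{x}\Big)dx+2\eta^2X+\OO(1).
\ee

\emph{Step 4: Using analyticity.} Since $\log\Phi$ is real on $[1,\infty)$, \eqref{eqPhi} shows that $\omega(x)\le|\Phi(x+\I\eta)|^2(1+C\eta^2/x)$ for $x\ge1$.
Moreover, $f_2(x)\Phi(x+\I\eta)=F_1(x+\I\eta)$, and the bounded subharmonic function $|F_1|^2$ is majorized in $\C_+$ by its Poisson integral.
Thus the integral on the right-hand side of \eqref{eqstep3} is at most
\[
\int_\R|F_1(t)|^2\kappa(t)\,dt, \qquad \kappa(t)=\frac1\pi\int_1^\infty\frac{\eta}{(x-t)^2+\eta^2}\Big(1+\frac{C_2\eta^2}{x}\Big)dx.
\]
Clearly $\kappa\le C$. For $t\ge1$ we have
\[
\int_{-\infty}^1\frac{\eta\,dx}{(x-t)^2+\eta^2}\ge\int_{t-1}^\infty\frac{\eta\,dh}{(h+1)^2}=\frac{\eta}{t}, \qquad
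\int_1^\infty\frac{\eta}{(x-t)^2+\eta^2}\frac{dx}{x}\le\frac{C}{t},
\]
where the second estimate follows upon splitting the integral at $t/2$. Hence $\kappa(t)\le1-(\eta/\pi-C\eta^2)/t$ for $t\ge1$.
Inserting this and \eqref{eqFleft} into \eqref{eqstep3}, and cancelling $\int_1^\infty|f_1|^2\omega\,dx$, we arrive at
\[
\Big(\frac{\eta}{\pi}-C\eta^2\Big)X\le\OO(1).
\]
Now fix $\eta$ so small that the bracket is positive. Then $X=\OO(1)$.

\emph{Step 5: Conclusion.} By \eqref{eqFleft} and the bound on $X$, the norm of $F_1(\zeta)/(1+\sqrt\zeta)$ in the Hardy space $H^2(\C_+)$ is $\OO(1)$.
Thus $|F_1(\zeta)|\le\OO(1)|1+\sqrt\zeta|$ for $y\ge\eta$. Letting $\tau\to0$, we see that $f$, and hence $U$, grows at most polynomially in the half-plane $y\ge2\eta$.
For $0\le y\le2\eta$, the same is true of $U$ as $x\to-\infty$ by \eqref{eqfU} and \eqref{eqleft}, and as $x\to+\infty$ by the Poisson majorization of $V$ from Step~3.
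So $u$ grows at most polynomially in our sector.
\end{proof}

Once the growth is polynomial, a single ray determines the behavior of $L$ in all directions.

\begin{lemma}\label{lem:ray}
Assume Hypothesis~\ref{hyp:L}. If $S$ grows at most polynomially and $L(z)/z\to\gamma\in\C$ along one ray, then $S(R)=\OO(R)$ and
$L(Rz)/R\to\gamma z$ locally uniformly in $\C_+$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $S(R)=\OO(R^N)$ with $N\ge1$, and suppose $S(R)/R$ is unbounded as $R\to\infty$. Starting from any $R$ with $S(R)>0$, keep doubling $R$ until
$S(2R)\le2^{N+1}S(R)$. This process stops by the bound on $S$, and it does not decrease $S(R)/R$. Hence there are $R_n\to\infty$ with
\[
S(R_n)/R_n\to\infty, \qquad S(2R_n)\le2^{N+1}S(R_n).
\]
By \eqref{eqLu}, the real parts of $L_n(z)=L(R_nz)/S(R_n)$ are locally uniformly bounded in the half-disk $\{z\in\C_+\,|\,|z|<2\}$, and $L_n\to0$ on our ray.
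So the $L_n$ are locally uniformly bounded, and they tend to zero in the half-disk by Vitali's theorem. Therefore $u_n(z)=u(R_nz)/S(R_n)$ tends to zero boundedly
almost everywhere in $|z|<2$. This contradicts the sub-mean value inequality
\be\label{eqsubmean}
\max_{|z|\le1}u_n(z)\le\frac1\pi\iint_{|z|<2}u_n\,dx\,dy,
\ee
whose left-hand side equals one. Thus $S(R)=\OO(R)$, and the same application of Vitali's theorem to $L(Rz)/R$ proves the second claim.
\end{proof}

\section{Uniqueness results for the spectral measure}
\label{sec:ur}

Let $H_0$, $H_1$ satisfy Hypothesis~\ref{hyp:gen} and fix $x_j\in(a_j,b_j)$. Since $\phi_j(\,\cdot\,,x_j)$ has only real zeros, we can define
\be
r(z)=\frac{\phi_1(z,x_1)}{\phi_0(z,x_0)}, \qquad L(z)=\log r(z), \quad z\in\C_+,
\ee
with any analytic branch of the logarithm. We measure the growth of $r$ by
\be
T(R)=\iint_{|z|<R}\big|\log|r(z)|\big|\,dx\,dy,
\ee
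and we abbreviate $G_j(z)=G_j(z,x_j)$. The next lemma shows that equality of the spectral measures puts us in the setting of Section~\ref{sec:pl}.
The functions $A$ and $B$ are modeled on the auxiliary functions in de Branges' proof of the ordering theorem \cite[Theorem~35]{db}.

\begin{lemma}\label{lem:AB}
Suppose $\rho_0=\rho_1$. Then there are real entire functions $A$, $B$ and a function $K$ of bounded type in $\C_+$ with $K(\I y)\to0$ as $y\to\infty$ such that
\be\label{eqAB}
r\,G_0=A+K, \qquad G_1/r=B+K.
\ee
Moreover, for $z\in\C_+$,
\begin{gather}\label{eqmin}
\min(|A(z)|,|B(z)|)\le C\frac{1+|z|}{\im z},\\ \label{eqlogAB}
\big|\log^+|A(z)|-\log^+|r(z)|\big|+\big|\log^+|B(z)|-\log^+|1/r(z)|\big|\le C\ell(z).
\end{gather}
In particular, $L$ and $u=\log^+|A|+\log^+|B|$ satisfy Hypothesis~\ref{hyp:L}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:green} and the Cauchy--Schwarz inequality, the integral
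\[
K(z)=\int_\R\frac{\phi_0(\lam,x_0)\phi_1(\lam,x_1)}{\lam-z}d\rho_0(\lam), \qquad z\in\C\backslash\R,
\]
converges absolutely and $K(\I y)\to0$. As a difference of two Herglotz--Nevanlinna functions, $K$ is of bounded type.
From $|\lam-\I|\le|\lam-z|(1+|z-\I|/\im z)$ we get
\be\label{eqK}
|K(z)|+|G_0(z)|+|G_1(z)|\le C\frac{1+|z|}{\im z}, \qquad z\in\C_+.
\ee
Now put
\[
A(z)=\phi_1(z,x_1)\psi_0(z,x_0)-K(z), \qquad B(z)=\phi_0(z,x_0)\psi_1(z,x_1)-K(z),
\]
so that \eqref{eqAB} holds. Applying \eqref{eqcont} to $M_0$ and $M_1$ with $h=\phi_0(\,\cdot\,,x_0)\phi_1(\,\cdot\,,x_1)$, and using $\rho_0=\rho_1$,
shows that $A$ and $B$ extend to real entire functions. Since $(A+K)(B+K)=G_0G_1$, we have $\min(|A|,|B|)\le|K|+|G_0G_1|^{1/2}$, which gives \eqref{eqmin}.
Finally, \eqref{eqlogAB} follows from \eqref{eqAB}, \eqref{eqK}, and \eqref{eqherg} applied to $G_0$ and $G_1$.
\end{proof}

We can now prove our main result.

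\begin{theorem}\label{thm:main}
Suppose $\rho_0=\rho_1$. Assume that, for some $s>0$, we have $\log^+T(R)=o(R^s)$ and $L$ grows at most polynomially along an $s$-dense family of rays.
Then the following properties are equivalent:
\begin{enumerate}
\item Along some ray, $L(z)/z$ tends to zero or, more generally, to a point of $\I\R$.
\item $H_1$ is a translate of $H_0$.
\item For some $d\in\R$, $H_1$ is the translate of $H_0$ by $d$ and $\phi_1(z,x+d)=\pm\phi_0(z,x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $A$, $B$, and $u$ from Lemma~\ref{lem:AB}. The sub-mean value inequality and \eqref{eqLu} give $S(R)\le C(T(2R)+\log R)$ for $R\ge2$.
Hence $S$ grows at most polynomially by Theorem~\ref{thm:pl}.

Suppose (i) holds with limit $\I\beta$. By Lemma~\ref{lem:ray} and \eqref{eqlogAB},
\[
\frac{\log^+|A(Rz)|}{R}\to\max(-\beta,0)|\im z|, \qquad \frac{\log^+|B(Rz)|}{R}\to\max(\beta,0)|\im z|,
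\]
boundedly for nonreal $z$ with $|z|<2$. Arguing as in \eqref{eqsubmean}, we see that $A$ is of exponential type zero if $\beta\ge0$, and that $B$ is if $\beta\le0$.
We claim that $A$ or $B$ is constant. If $\beta>0$, then $r(\I y)\to0$, so $A$ is bounded on the imaginary axis by \eqref{eqAB}. Being of exponential type zero, it is constant.
If $\beta<0$, the same argument applies to $B$. If $\beta=0$, then \eqref{eqmin} shows that $(A(z)-A(0))/z$ and $(B(z)-B(0))/z$ satisfy the assumptions of
Lemma~\ref{lem:db}, and the claim follows again. But now one of the formulas $r=(A+K)/G_0=G_1/(B+K)$ shows that $r$ is of bounded type, and Theorem~\ref{thm:je} yields (ii).

If (ii) holds, then $\phi_1(z,x+d)=\pm\E^{g(z)}\phi_0(z,x)$ with some real entire $g$. From \eqref{eqshift} and \eqref{eqLu} we get $|\re g|\le u+C(\sqrt{|z|}+\ell)$ in $\C_+$.
Thus the integral of $|\re g|$ over $|z|<R$ grows at most polynomially, and $g$ is a polynomial. Since $\rho_0=\rho_1=\E^{-2g}\rho_0$, it vanishes on the infinite
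set $\sig(H_0)$, which proves (iii). Finally, (iii) and \eqref{eqasym} give $L(z)=\OO(\sqrt{|z|})$ along every ray, and hence (i).
\end{proof}

The growth condition involves only the quotient, so it puts no restriction on the density of the zeros of $\phi_j(\,\cdot\,,x_j)$. By Jensen's formula it holds in particular if
\be\label{eqgrowth}
|\phi_j(z,x_j)|\le\exp\big(\E^{o(|z|^s)}\big), \qquad |z|\to\infty,~j=0,1.
\ee
Taking $s=1$ and the imaginary axis gives the statement made in \eqref{eqintro}. We also obtain the following extension of \cite[Theorem~5.2]{et}.

\begin{corollary}\label{cor:et}
Suppose $\rho_0=\rho_1$ and $x_0=x_1$. If \eqref{eqgrowth} holds and $r(z)\to1$ along an $s$-dense family of rays, then $H_0=H_1$.
If $\phi_0(\,\cdot\,,x_0)$ and $\phi_1(\,\cdot\,,x_1)$ are of finite order, or just bounded by $\exp(C\E^{C\sqrt{|z|}})$, then convergence along one arbitrary ray suffices.
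\end{corollary}

\begin{proof}
The function $L$ is bounded near infinity along the rays, so Theorem~\ref{thm:main}~(iii) holds. By \eqref{eqasym} we have $r(z)=\pm\E^{-d\sqrt{-z}}(1+o(1))$, and hence $d=0$.
For the second claim, recall that each ray is $s$-dense for some $s>\frac12$.
\end{proof}

\begin{remark}
If $r$ is of bounded type, then Nevanlinna's representation of $L$ shows that $T(R)=\OO(R^3)$ and that $L(z)/z$ tends to a point of $\I\R$ along every ray.
So Theorem~\ref{thm:je}, which we used in the proof, is a special case of Theorem~\ref{thm:main} as well.
\end{remark}

\section{Optimality of the assumptions}
\label{sec:opt}

We first show that \eqref{eqgrowth} is the exact threshold for every family of rays. The idea of hiding a change of norming constants in the factor $\E^g$
is taken from an example in \cite[Section~4]{je}. Here we also control the growth and the asymptotics of $g$.

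\begin{theorem}\label{thm:opt1}
Given a finite nonempty family of rays, let $s$ be the largest number for which it is $s$-dense, and let $\eps>0$. Then there are two different regular Dirichlet operators
$H_0$, $H_1$ on $(0,\pi)$ and corresponding solutions such that $\rho_0=\rho_1$,
\[
|\phi_j(z,x)|\le\exp\big(C\E^{\eps|z|^s}\big), \qquad z\in\C,~j=0,1,
\]
and $\phi_1(z,x)/\phi_0(z,x)\to1$ along each of the rays, for every $x\in(0,\pi)$.
\end{theorem}

\begin{proof}
Let $\Sigma=\{z\,|\,|\arg(\E^{-\I\alpha}z)|<\pi/(2s)\}$ be one of the widest sectors. Note that $s>\frac12$, and that $\Sigma$ either equals its conjugate $\Sigma^*$ or is disjoint from it.
Fix $\beta\in(\frac12,s)$ and set
\[
\Psi(z)=\frac{\sin\pi\sqrt z}{\sqrt z}\exp\big(\eps(\E^{-\I\alpha}z)^s-(\E^{-\I\alpha}z)^\beta\big).
\]
Then $|\Psi(z)|\le C\E^{\eps|z|^s}$ in $\Sigma$, and $\Psi$, $\Psi'$ decay faster than any power along $\partial\Sigma$. We use Mittag-Leffler's classical construction
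(cf.\ \cite[Section~4]{abb}). The Cauchy integral of $\Psi$ over the boundary of $\Sigma\cap\{|z|>1\}$ is $\OO(1/|z|)$ as $|z|\to\infty$, uniformly up to the contour, because its density is smooth and
rapidly decaying. With a suitable orientation, its restriction to the exterior of this domain continues to an entire function $h$ with
\[
h(z)=\Psi(z)+\OO(1/|z|) \text{ in } \Sigma, \qquad h(z)=\OO(1/|z|) \text{ in } \C\backslash\Sigma.
\]
The real entire function $g(z)=h(z)+h(z^*)^*$ differs in $\Sigma$ from $\Psi$ or $2\Psi$ by $\OO(1/|z|)$, so $g\not\equiv0$. It satisfies $|g(z)|\le C\E^{\eps|z|^s}$, it tends to zero
along our rays, and $g(n^2)=\OO(n^{-2})$. After dividing by a power of $z-1$, we may also assume $g(1)\ne0$.

Let $q_0=0$, and denote by $s_j(z,x)$ the solution for $q_j$ with $s_j(z,0)=0$ and $s_j'(z,0)=1$. By the description of isospectral sets in \cite{pt}, for every real sequence
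with $\sum n^2\kappa_n^2<\infty$ there is a real $q_1\in L^2(0,\pi)$ with Dirichlet eigenvalues $n^2$ and $|s_1'(n^2,\pi)|=\E^{\kappa_n}$, and then $s_1(z,\pi)=s_0(z,\pi)$.
We choose $\kappa_n=-2g(n^2)$, so that $q_1\ne q_0$. Since $\|s_j(n^2,\cdot\,)\|^2=\dot s_j(n^2,\pi)s_j'(n^2,\pi)$, where the dot denotes the derivative in $z$,
the solutions $\phi_0=s_0$ and $\phi_1=\E^gs_1$ have the same norming constants. They have the remaining properties as well, because $s_1/s_0\to1$ along every ray.
\end{proof}

Next we show that the condition $L(z)=o(|z|)$ cannot be relaxed to $L(z)=\OO(|z|)$, even for solutions of exponential type.
We will need the following consequence of Gelfand--Levitan theory. By a half-line problem we mean \eqref{eqH} on $(0,\infty)$ with $q\in C[0,\infty)$ and a boundary condition
$y'(0)=hy(0)$, where the spectral measure refers to the solution with $y(0)=1$.

\begin{lemma}\label{lem:gl}
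Let $\sig$ be the spectral measure of a nonnegative half-line problem, and let $\nu$ be a positive measure on $[0,\infty)$ with finite moments of all orders.
Then $\sig+\nu$ is the spectral measure of a half-line problem which is in the limit point case at $\infty$.
\end{lemma}

\begin{proof}
By \cite[Section~2.3]{mar}, a measure $\sig$ on $[0,\infty)$ gives Parseval's identity for some half-line problem if and only if the following two conditions hold.
First, $\int f(x)\cos(\sqrt\lam x)dx$ does not vanish $\sig$-almost everywhere for any nonzero $f\in L^2(0,\infty)$ of compact support. Second, the function
\[
x\mapsto\int\frac{1-\cos(\sqrt\lam x)}{\lam}d\sig(\lam)
\]
belongs to $C^3[0,\infty)$ and has derivative one at zero. Adding $\nu$ preserves both conditions. The new problem is nonnegative on functions of compact support.
Hence it is in the limit point case at $\infty$ \cite{ha}, and $\sig+\nu$ is its unique spectral measure.
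\end{proof}

\begin{theorem}\label{thm:opt2}
For every real $\gamma\ne0$ there are operators $H_0$, $H_1$ with purely discrete spectra which are not translates of each other, and corresponding solutions
of finite exponential type, such that $\rho_0=\rho_1$ and $L(z)/z\to\gamma$ along every ray.
\end{theorem}

\begin{proof}
We may assume $\gamma>0$, since we can exchange the operators. We start from the potential $\E^{2x}$ on $(0,\infty)$. Its decaying solution is the modified Bessel function
$\chi(z,x)=K_{\sqrt{-z}}(\E^x)$, which is real entire of order $\frac12$. For $\lam=k^2>0$, the solution $I_{\I k}(\E^x)$ has Wronskian one with $\chi(\lam,x)$.
Its power series and the bound $|\Gamma(1+\I k)|\ge\E^{-\pi k/2}$ show that its initial values at $x=0$ are $\OO(\E^{\pi k})$. Therefore
\be\label{eqchi}
|\chi(\lam,0)|+|\chi'(\lam,0)|\ge c\,\E^{-\pi\sqrt\lam}, \qquad \lam>0,
\ee
with some $c>0$. For $j=0,1$, let $\sig_j$ be the spectral measure for the boundary condition $y'(0)=jy(0)$. It is supported on the zero set $\Lambda_j\subset(0,\infty)$ of
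$D_j(z)=\chi'(z,0)-j\chi(z,0)$, and $\Lambda_0\cap\Lambda_1=\emptyset$. For $\lam\in\Lambda_j$, the Lagrange identity and the definitions give
\[
|\dot D_j(\lam)\chi(\lam,0)|=\|\chi(\lam,\cdot\,)\|^2=\frac{\chi(\lam,0)^2}{\sig_j(\{\lam\})}, \qquad |D_{1-j}(\lam)|=|\chi(\lam,0)|.
\]
Set $\Delta(z)=\E^{\gamma z}D_0(z)D_1(z)$. Using \eqref{eqchi}, $|\chi'(\lam,0)|\le|\chi(\lam,0)|$, and $\sig_j(\{\lam\})\le C(1+\lam^2)$, we obtain
\[
\frac{1}{\dot\Delta(\lam)^2\sig_j(\{\lam\})}=\frac{\E^{-2\gamma\lam}\sig_j(\{\lam\})}{\chi(\lam,0)^4}\le C\E^{-\gamma\lam}, \qquad \lam\in\Lambda_j.
\]
Since $\Lambda_j$ has finite convergence exponent, Lemma~\ref{lem:gl} shows that
\[
\ti\sig_j=\sig_j+\sum_{\lam\in\Lambda_{1-j}}\frac{\delta_\lam}{\dot\Delta(\lam)^2\sig_{1-j}(\{\lam\})}, \qquad j=0,1,
\]
are the spectral measures of two half-line operators $\ti H_j$. Both have spectrum $\Lambda=\Lambda_0\cup\Lambda_1$, and by construction
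\be\label{eqdual}
\dot\Delta(\lam)^2\,\ti\sig_0(\{\lam\})\,\ti\sig_1(\{\lam\})=1, \qquad \lam\in\Lambda.
\ee

Let $\varphi_j$ be the solution for $\ti H_j$ which satisfies the boundary condition and $\varphi_j(z,0)=1$. We take $H_0=\ti H_0$ and $\phi_0=\varphi_0$, so that $\rho_0=\ti\sig_0$.
For $H_1$ we take the reflection of $\ti H_1$ to $(-\infty,0)$, which is certainly not a translate of $H_0$. The Weyl solution of $\ti H_1$ is $\ti\psi=\ti\theta+m\varphi_1$, where
$\ti\theta(z,0)=0$, $\ti\theta'(z,0)=-1$, and $m$ is a Herglotz--Nevanlinna function with measure $\ti\sig_1$. Define
\[
\phi_1(z,x)=\Delta(z)\ti\psi(z,-x), \qquad x<0.
\]
The zeros of $\Delta$ cancel the poles of $m$, and
\[
\phi_1(\lam,x)=-\dot\Delta(\lam)\ti\sig_1(\{\lam\})\varphi_1(\lam,-x), \qquad \lam\in\Lambda.
\]
Thus $\phi_1$ is as in Hypothesis~\ref{hyp:gen}, and \eqref{eqdual} gives
\[
\|\phi_1(\lam,\cdot\,)\|^2=\dot\Delta(\lam)^2\ti\sig_1(\{\lam\})=\ti\sig_0(\{\lam\})^{-1}.
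\]
This means $\rho_1=\rho_0$. By \eqref{eqherg} and the sub-mean value inequality, $\phi_1$ is of finite exponential type.
Finally, along every ray $\log\phi_0$ and $\log\ti\psi$ are $\OO(\sqrt{|z|})$, while $\log D_j=o(|z|)$ because $\dot D_j/D_j=\sum_{\lam\in\Lambda_j}(z-\lam)^{-1}\to0$.
Hence $L(z)=\gamma z+o(|z|)$.
\end{proof}

For $\gamma>0$, the measure $\rho_0$ here is the classical spectral measure of an operator with a regular left endpoint. So even such an operator is not determined by its spectral measure
among all operators with a solution $\phi$ of finite exponential type.

\section{Perturbed harmonic oscillators}
\label{sec:pho}

Since only an error $o(|z|)$ in the logarithm matters, our hypotheses can be checked from rough eigenvalue bounds. To illustrate this, consider
\be
H=-\frac{d^2}{dx^2}+x^2+v(x), \qquad x\in\R.
\ee
Following work of Chelkak, Kargaev, and Korotyaev \cite{ckk}, uniqueness was shown in \cite[Theorem~6.4]{et} under the condition
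\be\label{eqcondet}
\int_\R\frac{|v(x)|}{1+|x|}dx<\infty.
\ee
We will also admit all real measurable $v$ with
\be\label{eqcond}
|v(x)|\le C+x^2w(|x|), \qquad \int_1^\infty\frac{w(t)}{t}dt<\infty,
\ee
for some nonincreasing $w:[0,\infty)\to[0,\infty)$. This includes all bounded perturbations, as well as $v(x)=x^2/\log^2(2+|x|)$.
In either case $H$ has purely discrete spectrum $\lam_1<\lam_2<\cdots$.

Let $D(z)=2^{(z-1)/4}\sqrt\pi/\Gamma(\frac{3-z}{4})$ be the value at $x=0$ of the Weber function solving the unperturbed equation. We call $\phi$ \emph{normalized} if
$\phi(\,\cdot\,,0)$ has order at most one and $\log(\phi(\I y,0)/D(\I y))=o(y)$ as $y\to\infty$.

\begin{lemma}
Under \eqref{eqcondet} or \eqref{eqcond} there is a normalized solution, and it is unique up to a constant factor.
\end{lemma}

\begin{proof}
By Hadamard's theorem, two solutions of order at most one differ by a factor $\pm\E^{\alpha z+\beta}$ with real $\alpha$, $\beta$, and the normalization forces $\alpha=0$.
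Under \eqref{eqcondet}, existence is contained in \cite[Theorem~6.1 and Lemma~6.3]{et}. Now assume \eqref{eqcond}. Let $\mu_n$, $n\ge1$, be the Dirichlet eigenvalues on $(-\infty,0)$, and let
$\mu_n^0=4n-1$ be the zeros of $D$. For each $t>0$ we have $|v(x)|\le w(t)x^2+C(1+t^2)$. Choosing $t=n^{1/4}$, the min-max principle gives
\[
|\mu_n-\mu_n^0|\le w(n^{1/4})\mu_n^0+C(1+\sqrt n)
\]
for large $n$, and hence $\sum_n|\mu_n-\mu_n^0|/n^2<\infty$. By \cite[Theorem~3.1]{et} there is a solution $\phi$ of order at most one. Hadamard's theorem yields
\[
\frac{d}{dz}\log\frac{\phi(z,0)}{D(z)}=\alpha+\sum_n\left(\frac{1}{z-\mu_n}-\frac{1}{z-\mu_n^0}\right)
\]
with some $\alpha\in\R$. The sum tends to zero along the imaginary axis by dominated convergence, so $\E^{-\alpha z}\phi$ is normalized.
\end{proof}

Let $\gamma_n^2=\int_\R\phi(\lam_n,x)^2dx$ be the norming constants of a normalized solution.

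\begin{theorem}
Among all $v$ satisfying \eqref{eqcondet} or \eqref{eqcond}, the eigenvalues $\lam_n$ and the ratios $\gamma_n^2/\gamma_1^2$ determine the potential $x^2+v(x)$ up to translation.
\end{theorem}

\begin{proof}
Given two potentials with the same data, multiply one of the normalized solutions by a constant to achieve $\rho_0=\rho_1$. Both solutions have order at most one and
$L(\I y)=o(y)$, so Theorem~\ref{thm:main} applies with the imaginary axis.
\end{proof}

Translations cannot be excluded here. Indeed, all potentials $(x+d)^2$ are admitted by \eqref{eqcond}, and by \eqref{eqasym} they have the same data.

\end{document}
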